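# The weak saturation number of complete bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine $\operatorname{wsat}(n,K_{s,t})$ exactly for all $2\le s<t$ and all $n\ge 3t-4$. This solves a problem of Kronenberg, Martins and Morrison. The value they proposed is too large whenever $s\ge3$ and $t\ge s+2$. The lower bound uses an adaptive form of the linear algebra lemma of Balogh, Bollobás, Morris and Riordan, followed by a weighted Turán-type theorem.

## 1. Introduction

An $n$-vertex graph is *weakly $F$-saturated* if its missing edges can be added one at a time so that each added edge creates a new copy of $F$. The least number of edges in such a graph is $\operatorname{wsat}(n,F)$, introduced by Bollobás [3]. An extremal graph is automatically $F$-free.

### Previous results

After cliques, the basic case is $F=K_{s,t}$. Stars were settled by Borowiecki and Sidorowicz [4]. Kalai [6] determined $\operatorname{wsat}(n,K_{t,t})$ for large $n$ in 1985. Kronenberg, Martins and Morrison [7] obtained this value for $n\ge 3t-3$. For $2\le s<t$ and large $n$ they proved
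$$
(s-1)(n-t+1)+\binom t2\ \le\ \operatorname{wsat}(n,K_{s,t})\ \le\ (s-1)(n-s)+\binom t2. \tag{1}
$$
These bounds agree only when $t=s+1$. They asked for the exact value, and in particular whether the upper bound is always tight [7, Question 2]. Miralaei, Mohammadian and Tayfeh-Rezaie [8] proved that it is tight for $s=2$.

To my knowledge, (1) has remained the best result for large $n$ in every case with $s\ge3$ and $t\ge s+2$. See the recent accounts in [1], which treats the range $n<3t-3$, and in [10].

### New results

**Theorem 1.** *Let $2\le s<t$, and write $t-2=h(s-1)-r$ with $1\le r\le s-1$. For every $n\ge 3t-4$,*
$$
\operatorname{wsat}(n,K_{s,t})=(s-1)(n-s)+\binom t2-(h-1)\binom{s-1}2+\binom r2. \tag{2}
$$
*The right side is a lower bound for every $n\ge s+t$.*

For example,
$$\operatorname{wsat}(n,K_{3,t})=2n+\binom t2-\lceil t/2\rceil-4\qquad(t\ge4).$$
The value (2) is strictly below the upper bound in (1) whenever $s\ge3$ and $t\ge s+2$. So Question 2 of [7] has a negative answer in every case that was open.

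Question 3 of [7] asks when weak saturation in $K_n$ needs more edges than weak saturation inside a complete bipartite host on $n$ vertices. Theorem 1 answers this too.

**Corollary 2.** *Let $2\le s<t\le \ell,m$ and $n=\ell+m\ge3t-4$. Then $\operatorname{wsat}(n,K_{s,t})>\operatorname{wsat}(K_{\ell,m},K_{s,t})$ if and only if $2t<5s$.*

### Method

The key lemma of Balogh, Bollobás, Morris and Riordan [2] assigns vectors to the sites of a bootstrap process so that every infection step is a linear dependence with nonzero coefficients. The span of the infected sites then never grows. For weak saturation, this method and the use of symmetric algebras go back to Kalai [6].

We let the vectors depend on the process. The edge $uv$ receives the monomial $x_ux_v$. When the process uses a copy of $K_{s,t}$ that is not yet a dependence, we make it one by imposing a generic linear relation on its small side. Each relation lowers the dimension of the span of the initial edges, and we bound the sum of these losses.

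The only outside results used for Theorem 1 are the defect form of Hall's theorem and Brooks' theorem [5]. We use the latter in this form: for $\Delta\ge3$, a graph with maximum degree at most $\Delta$ and no $K_{\Delta+1}$ is $\Delta$-colourable.

**Notation.** Throughout, $a=s-1$. For a graph $X$, we write $|X|$, $e(X)$, $\alpha(X)$ and $\omega(X)$ for its order, size, independence number and clique number. Closed neighbourhoods are denoted by $N[\cdot]$. Functions on vertices are extended to vertex sets by summation.

## 2. The construction

Since $t>s$, we have $h\ge2$. We build sets $Y_1\subset\dots\subset Y_{h-1}$ with $|Y_j|=(j+1)a+1-r$. Thus $|Y_1|\ge s$ and $|Y_{h-1}|=t-1$.

1. Place one copy of $K_s$ inside $Y_1$. Join $Y_1$ completely to a new set $B$ of $t-1$ vertices.
2. For $j=1,\dots,h-2$, do the following.
   - Add a set $A_j$ of $a$ new vertices, each joined to $a$ vertices of $Y_j$. Put $Y_{j+1}=Y_j\cup A_j$.
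   - Join $A_j$ completely to a set $R_j\subseteq B$ of size $t-|Y_j|$.
   - Add a set $P_j$ of $a-1$ new vertices, each joined to all of $A_j$.
3. Let $O$ be the set of all remaining vertices. Join each of them to $a$ vertices of $B$.

The first two steps use $2(t-1)+(h-2)(a-1)\le 3t-4-a$ vertices, so $|O|\ge a$.

**The graph is weakly saturated.** Call an $s$-set *active* if it currently has at least $t-1$ common neighbours. A vertex outside an active set that is adjacent to all but one of its members can be joined to the last one.

Suppose a set $W$ has $t-1$ common neighbours. Then any vertex with $a$ neighbours in $W$ can be joined to all other vertices of $W$. If $W$ also contains a $K_s$, it can therefore be completed to a clique.

We show by induction that $Y_j$ can be made a clique that is complete to $B$. For $j=1$ this follows from the last paragraph. Given it for $j$, proceed as follows.

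- Join $A_j$ completely to $Y_j$.
- For $y\in Y_j$, the set $A_j\cup\{y\}$ is active, with common neighbours $(Y_j\setminus\{y\})\cup R_j$. So $P_j$ can be joined completely to $Y_j$.
- For $v\in A_j$ and an $a$-set $A\subset Y_j$, the set $A\cup\{v\}$ is now active, with common neighbours $(Y_j\setminus A)\cup R_j\cup P_j$. So $v$ can be joined to all of $B$.

Now $Y_{j+1}$ is complete to $B$ and can be completed to a clique.

At the end, $B$ has the $t-1$ common neighbours $Y_{h-1}$, so $O$ can be joined completely to $B$. Then $W=Y_{h-1}\cup O$ can be made a clique, and every other vertex can be joined completely to $W$. Since $|W|\ge s+t-2$, every remaining edge can be added.

**The number of edges.** Counting the edges as they were introduced gives
$$
an-\binom a2+(t-s)(s-r)+a\sum_{i=1}^{h-2}(ia+1). \tag{3}
$$
For $h=2$, both (2) and (3) equal $an-\binom a2+(s-r)^2$. Replacing $(h,t)$ by $(h+1,t+a)$ increases each by $at$. So they are equal, and the upper bound in Theorem 1 follows.

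## 3. The lower bound

### 3.1 A weighted Turán theorem

A *weighted graph* has an integer weight $k(v)\le s$ on each vertex. A vertex is *full* if $k(v)=s$. Put
$$f(H)=k(H)-e(H).$$

A *piece* is one of the following graphs, with the indicated weight $w$:

- a single vertex $v$, with $w=k(v)$;
- a clique of $j\ge1$ full vertices, with $w=a+j$;
- when $s\ge3$, a cycle of $2\ell+1\ge5$ full vertices, with $w=\ell s+2$.

The first two definitions agree on a single full vertex. A *packing* in $H$ is an induced subgraph $Z$ whose components are pieces. Its weight $w(Z)$ is the sum of their weights.

We will use the following observation several times.

> **(P)** An induced path on $m$ vertices, with total deficit $\delta=\sum_v(s-k(v))$, contains a packing $Z$ with $\alpha(Z)=\lceil m/2\rceil$ and
> $$w(Z)\ge\lceil m/2\rceil s+\mathbf 1_{m\text{ even}}-\delta.$$

For odd $m$, take the vertices $1,3,\dots,m$. For even $m$, take $1,3,\dots,m-3$. Then add both of the last two vertices if both are full, and otherwise add the heavier one.

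For a weighted graph on an ordered vertex set and an integer $\tau$, consider two conditions.

> **(A)** If $J$ is a nonempty independent set, and $C$ is a nonempty set of vertices each of which precedes and is non-adjacent to every vertex of $J$, then $|C|+k(J)\le\tau$.
>
> **(B)** Every packing $Z$ satisfies $w(Z)\le\tau+s-2+\omega(Z)$.

**Theorem 3.** *Let $h\ge1$. If $H$ satisfies* (A) *and* (B) *with $\tau=ha+2$, then $f(H)\le h\binom s2+2s$.*

We prove Theorem 3 in Sections 4 and 5. First we deduce the lower bound from it.

### 3.2 Choosing the relations

Let $G$ be weakly $K_{s,t}$-saturated on $[n]$, where $n\ge s+t$. Fix a saturation process.

Each step adds an edge $uv$ in a copy of $K_{s,t}$ with sides $S\ni u$ and $T\cup\{v\}$, where $|S|=s$ and $|T|=t-1$. The disjoint sets $S$ and $T$ are completely joined before that step. At the end of the process, append one dummy step for every $s$-set $S$, with an arbitrary disjoint $(t-1)$-set $T$. Dummy steps add no edge.

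For a list $S_1,S_2,\dots$ of $s$-sets, write $U(I)=\bigcup_{i\in I}S_i$. Call the list *sparse* if
$$|U(I)|\ge|I|+a\quad\text{for all nonempty }I. \tag{4}$$
Go through the steps in order, keeping the current set $S$ whenever the list of kept sets stays sparse. Let $S_1,\dots,S_m$ be the kept sets, and let $T_1,\dots,T_m$ be their partners.

Let $V$ be the real vector space with basis $x_1,\dots,x_n$. Put $\lambda_i=\sum_{v\in S_i}c_{iv}x_v$, where the $c_{iv}$ are algebraically independent over $\mathbb Q$. Define
$$V_i=V/\langle\lambda_1,\dots,\lambda_i\rangle .$$

Fix $T\subseteq[n]$, and restrict the coefficient matrix of $\lambda_1,\dots,\lambda_i$ to the columns outside $T$. By algebraic independence, its rank is the size of a largest matching in its support. By the defect form of Hall's theorem, this is
$$i-\max_{I\subseteq[i]}\big(|I|-|U(I)\setminus T|\big).$$
Taking $T=\emptyset$ shows that the $\lambda_j$ are linearly independent. It follows that the rank of $\{x_v:v\in T\}$ in $V_i$ is
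$$
\rho_i(T)=|T|-\max_{I\subseteq[i]}\big(|I|-|U(I)\setminus T|\big). \tag{5}
$$
In particular, by (4), any $a$ of the $x_v$ are independent in every $V_i$.

Suppose $S$ is rejected when $i$ sets have been kept. Then $|U(I)\cup S|\le|I|+a$ for some $I\subseteq[i]$, and (5) gives $\rho_i(S)\le a$. Thus, once $S$ has been examined, whether kept or rejected, the vectors $x_u$ with $u\in S$ satisfy a dependence with all coefficients nonzero.

Every $s$-set is eventually examined. Hence $\dim V_m=a$ and $m=n-a\ge t$.

**Lemma 4.** $\displaystyle e(G)\ge\binom s2+\sum_{i=1}^{n-a}\rho_{i-1}(T_i)$.

*Proof.* Let $E_i\subseteq\operatorname{Sym}^2V_i$ be the span of the monomials $x_ux_v$ with $uv\in E(G)$.

Consider a step before the one at which $S_i$ is kept. Suppose it has small side $S$ and adds the edge $uv$, with $u\in S$. In $V_{i-1}$, the vector $x_u$ is a combination of the other $x_{u'}$ with $u'\in S$. So $x_ux_v$ is a combination of monomials of edges already present. By induction, the monomial of every edge present just before $S_i$ is kept lies in $E_{i-1}$. This is the argument of [2]. In the same way, $E_m$ contains $x_ux_v$ for all $u\ne v$.

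The kernel of the natural surjection $E_{i-1}\to E_i$ therefore contains $\lambda_ix_v$ for every $v\in T_i$. Multiplication by $\lambda_i\ne0$ is injective in the polynomial ring $\operatorname{Sym}V_{i-1}$. Hence
$$\dim E_{i-1}-\dim E_i\ge\rho_{i-1}(T_i).$$

In $V_m$, the vectors $x_1,\dots,x_a$ form a basis, and $x_{a+1}$ has all its coordinates nonzero. The products $x_ix_j$ with $i<j\le a+1$ thus span $\operatorname{Sym}^2V_m$, so $\dim E_m=\binom s2$. Since $\dim E_0=e(G)$, the lemma follows. ∎

### 3.3 The auxiliary graph

For $i\in[t]$, choose $I_i\subseteq[i-1]$ attaining the maximum in (5) for $\rho_{i-1}(T_i)$. Define a weighted graph $H$ on $[t]$ as follows. Set
$$k(i)=s-|U(I_i)\setminus T_i|,$$
and join $j<i$ exactly when $j\notin I_i$.

Then $\rho_{i-1}(T_i)=t-1-|I_i|+s-k(i)$ and $\sum_i|I_i|=\binom t2-e(H)$. For $i>t$ we use $\rho_{i-1}(T_i)\ge a$. Lemma 4 now gives
$$
e(G)\ge an-\binom a2+\binom{t+1}2-f(H). \tag{6}
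$$

**Lemma 5.** *$H$ satisfies* (A) *and* (B) *with $\tau=t$.*

*Proof.* Put $Q_i=S_i\setminus U(I_i)$. Since $S_i\cap T_i=\emptyset$, we have
$$|Q_i|\ge k(i),\qquad |U(I_i)|\le t+a-k(i). \tag{7}$$
If $i$ is full then $Q_i=S_i$. If $j<i$ are non-adjacent then $S_j\cap Q_i=\emptyset$.

For (A), let $v$ be the last vertex of $J$. The sets $U(C)$ and $Q_j$, for $j\in J\setminus\{v\}$, are pairwise disjoint subsets of $U(I_v)$. By (4) and (7),
$$|C|+a+k(J\setminus\{v\})\le t+a-k(v).$$
This is (A).

For (B), first note that every piece $P$ satisfies $|\bigcup_{i\in P}Q_i|\ge w(P)$. For a single vertex this is (7), and for a full clique it is (4). For a cycle, each point lies in at most two of the sets $Q_i$. Their union therefore has at least $\lceil(2\ell+1)s/2\rceil\ge\ell s+2$ points.

These unions are disjoint for different pieces of a packing. Hence every packing $Z'$ contained in $I_v$ satisfies $w(Z')\le t+a-k(v)$.

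Let $v$ be the last vertex of a nonempty packing $Z$. If its piece is a vertex or a clique, delete that piece. If its piece is a cycle, delete $N[v]$ from the cycle and apply (P) to the remaining path on $2\ell-2$ vertices. In both cases we obtain a packing $Z'\subseteq I_v$ with
$$w(Z)\le w(Z')+k(v)+\omega(Z)-1.$$
This proves (B). ∎

**Proof of the lower bound in Theorem 1.** Add to $H$ a new component consisting of a clique of $r$ vertices, each of weight $r$. Place these vertices last in the order. This increases $f$ by $\binom{r+1}2$.

The new graph satisfies (A) and (B) with $\tau=t+r=ha+2$. Indeed, the new vertices are not full, so an independent set or a packing contains at most one of them. In (A), the set $C$ contains no new vertex. If $J$ consists only of a new vertex, we simply use $|C|\le t$.

Theorem 3 gives $f(H)\le h\binom s2+2s-\binom{r+1}2$. Substituting into (6), and using $t=ha+2-r$, we obtain
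$$e(G)\ge a(n-s)+\binom t2-(h-1)\binom a2+\binom r2 .\qquad∎$$

## 4. Finding heavy packings

For $0\le\theta\le s$, define
$$
k_\theta(v)=k(v)-s+\theta,\qquad f_\theta(X)=k_\theta(X)-e(X).
$$
For a packing $Z$, define
$$
F_\theta(Z)=w(Z)+\alpha(Z)\left(\binom\theta2-a\right).
$$
For $\theta\ge1$, a single vertex has $F_\theta(v)=\binom{\theta-1}2+k_\theta(v)$.

Call a weighted graph $X$ *$\theta$-bounded* if $|N[v]|\le k_\theta(v)$ for all $v$. Vertices attaining equality are *tight*. A $\theta$-bounded graph has maximum degree at most $\theta-1$, and any vertex of degree $\theta-1$ is full. In particular, any $K_\theta$ in it is a component consisting of full vertices.

A *layer* of $X$ is a maximal independent subset $L$ of the tight vertices. Every tight vertex outside $L$ has a neighbour in $L$, so $X-L$ is $(\theta-1)$-bounded. Deleting a tight vertex lowers $f_\theta$ by one, so
$$
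f_\theta(X)=|X|+f_{\theta-1}(X-L). \tag{8}
$$

We want a packing $Z$ with $\alpha(Z)=\alpha(X)$ and $f_\theta(X)\le F_\theta(Z)$. For the induction we need a stronger statement, in which some vertices are forbidden at a price.

Given $\gamma:V(X)\to\mathbb Z_{\ge0}$, let $X^0$ be the subgraph induced by the zeros of $\gamma$. Call $\gamma$ *admissible* if every independent set $I$ with $\gamma(I)\le1$ has at most $\alpha(X^0)$ vertices. The zero function is admissible. Put
$$
(c_\theta,\varepsilon_\theta)=\begin{cases}(1,0),&\theta\le2,\\[2pt] \left(\frac{\theta-1}2,1\right),&\theta\ge3.\end{cases}
$$

**Lemma 6.** *Let $1\le\theta\le s$, let $X$ be $\theta$-bounded, and let $\gamma$ be admissible. Put $p=\alpha(X^0)$. There is a packing $Z\subseteq X^0$ with $\alpha(Z)=p$ and*
$$
f_\theta(X)\le F_\theta(Z)+c_\theta\gamma(X)+\varepsilon_\theta(\alpha(X)-p).
$$

We isolate one step of the induction, since it is needed again in Section 5.

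**Lemma 7.** *Suppose Lemma 6 holds for some $\theta$ with $1\le\theta<s$. Let $Y$ be $(\theta+1)$-bounded, let $L$ be a layer of $Y$, and put $X=Y-L$. Assume one of the following:*

*(i) $\gamma$ is admissible on $Y$, and $p=\alpha(Y^0)$;*

*(ii) $\gamma=0$, and $\alpha(X)\le p\le\alpha(Y)$.*

*Then there is a packing $Z\subseteq Y^0$ with $\alpha(Z)=p$, in which every vertex of $Z\cap L$ is isolated, such that*
$$
f_\theta(X)\le F_\theta(Z)+c_\theta\gamma(Y)+\varepsilon_\theta(\alpha(X)-p).
$$

*Proof.* Choose an independent $p$-set $J\subseteq Y^0$ for which $D=J\cap L$ is as small as possible. Put $p'=p-|D|$. For $y\in X$, define
$$\gamma'(y)=\gamma(y)+|N[y]\cap D|.$$
The set $J\setminus D$ is an independent $p'$-set on which $\gamma'$ vanishes.

Suppose $I\subseteq X$ is independent, with $|I|=p'+1$ and $\gamma'(I)\le1$. There are two possibilities.

- There is an edge from $I$ to some $g\in D$. Then it is the only edge between $I$ and $D$, and $\gamma(I)=0$. The set $I\cup(D\setminus\{g\})$ contradicts the choice of $J$.
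- There is no such edge. Then $I\cup D$ is an independent $(p+1)$-set with $\gamma$-sum at most one. In case (i), this contradicts admissibility. In case (ii), it forces $D\ne\emptyset$, and deleting a vertex of $D$ contradicts the choice of $J$.

So $\gamma'$ is admissible on $X$, and its zero set has independence number $p'$. Let $Z'$ be the packing given by Lemma 6. It has no neighbour in $D$, so $Z=Z'\cup D$ is a packing with $\alpha(Z)=p$.

Each $g\in D$ is tight in $Y$ and so has degree $k_\theta(g)$. Hence
$$
f_\theta(X)\le F_\theta(Z')+c_\theta\gamma(Y)+\varepsilon_\theta(\alpha(X)-p)+\sum_{g\in D}\big(c_\theta k_\theta(g)+\varepsilon_\theta\big).
$$
It remains to check that $c_\theta k_\theta(g)+\varepsilon_\theta\le F_\theta(g)$. For $\theta\le2$ this is an equality. For $\theta\ge3$, the right side minus the left side is $(\theta-3)(\theta-k_\theta(g))/2\ge0$. ∎

**Proof of Lemma 6.** We use induction on $\theta$. Admissibility passes to components, and all terms are additive over components. So assume $X$ is connected. Let $M$ be the set of vertices with $\gamma>0$.

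*The case $X=K_\theta$.* Here $f_\theta(X)=\binom{\theta+1}2$. If $X^0$ is nonempty, take $Z=X^0$, which has $F_\theta(Z)=\binom{\theta+1}2-|M|$. Otherwise admissibility gives $\gamma\ge2$ everywhere. Then the empty packing works, because $2\theta c_\theta\ge\binom{\theta+1}2$.

*The case $\theta\le2$.* The only remaining graph is a single vertex $v$. If $\gamma(v)=0$, take $Z=X$. Otherwise $\gamma(v)\ge2\ge f_\theta(X)$, and the empty packing works.

*The case $\theta=3$.* Now $X$ is a path or a cycle. Put $\eta=1$ for a path and $\eta=0$ for a cycle. With $\delta=\sum_v(s-k(v))$, we have
$$f_3(X)=2|X|+\eta-\delta.$$

If $X$ is a cycle, all its vertices are full. If moreover $M=\emptyset$, take alternate vertices when the cycle is even, and the whole cycle when it is odd. In both cases $F_3(Z)=2|X|$.

Otherwise $X^0$ is a disjoint union of $b$ paths, of which $o$ have odd order. Applying (P) to each path gives a packing with $\alpha(Z)=p$ and
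$$F_3(Z)\ge2(|X|-|M|)+b+o-\delta .$$
Let $M_1$ be the set of vertices with $\gamma=1$. Since $\gamma(X)\ge2|M|-|M_1|$, it suffices to prove
$$|M_1|+\eta\le b+o+\alpha(X)-p. \tag{9}$$

This is clear if $X$ is a cycle and $|M|=1$. In all other cases, each $y\in M_1$ has a neighbour in an odd path of $X^0$, since otherwise adding $y$ to $X^0$ would increase its independence number. Thus $|M_1|\le2o\le b+o$.

This proves (9) unless $X$ is a path and $|M_1|=2o=2b$. In that case we need $\alpha(X)>p$. If $b=0$, this holds because $p=0$. If $b>0$, every component of $X^0$ is odd and has two neighbours in $M_1$, neither adjacent to another component. Extending one component by these two vertices increases the independence number, as required.

*The case $\theta\ge4$, with $X\ne K_\theta$.* We first show that
$$|X|\le p(\theta-1)+\gamma(X)/2. \tag{10}$$
Let $J$ be an independent $p$-set in $X^0$. By admissibility, every vertex outside $N[J]$ has $\gamma\ge2$.

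Consider the graph on $N[J]$ formed by the edges that meet $J$. A component $K$ containing $j$ vertices of $J$ has at most $j(\theta-1)$ edges, and hence at most $j(\theta-1)+1$ vertices. Suppose it has exactly that many vertices. By Brooks' theorem, $X$ is $(\theta-1)$-colourable, so $V(K)$ contains an independent set of $X$ of size $j+1$. Together with $J\setminus V(K)$, this gives an independent $(p+1)$-set. Admissibility then gives $\gamma(K)\ge2$.

Thus $|K|\le j(\theta-1)+\gamma(K)/2$ in every case. Summing over the components and over the vertices outside $N[J]$ proves (10).

Now take a layer $L$ of $X$ and apply Lemma 7(i) with $\theta-1$ in place of $\theta$. Together with (8) and (10), it gives
$$
f_\theta(X)\le p(\theta-1)+F_{\theta-1}(Z)+\frac{\theta-1}2\gamma(X)+\alpha(X)-p.
$$
Since $F_\theta(Z)=F_{\theta-1}(Z)+p(\theta-1)$, the induction is complete. ∎

## 5. Proof of Theorem 3

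Identify the ordered vertices of $H$ with integers. Recall that $\tau=ha+2$.

### 5.1 Removing layers

Among the induced subgraphs of $H$ that maximise $f$, let $X_s$ have the fewest vertices. Deleting any vertex lowers $f$, so $X_s$ is $s$-bounded.

For $\theta=s,s-1,\dots,1$, we choose a layer $L_\theta$ of $X_\theta$ and put $X_{\theta-1}=X_\theta-L_\theta$. One restriction on the choice is given below. The graph $X_0$ is empty. Put
$$d_\theta=|X_\theta|-h(\theta-1).$$
By (8), for every $q\le s$,
$$f_q(X_q)=h\binom q2+\sum_{\theta=1}^q d_\theta. \tag{11}$$
It therefore suffices to prove $\sum_{\theta=1}^s d_\theta\le2s$.

Suppose $\alpha(X_\theta)>h$, and take all neighbourhoods in $X_\theta$. Among its maximum independent sets, choose one with the largest sum of elements. Write it as $J\cup\{u\}$, where $u$ is its first element and $|J|\ge h$. Put $C=V(X_\theta)\setminus N[J]$.

We have $u\in C\subseteq N[u]$. Any vertex of $C$ could replace $u$ in the independent set, so none is later than $u$. Condition (A) therefore applies to $J$ and $C$, and gives
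$$
|X_\theta|\le|C|+\sum_{v\in J}|N[v]|\le|C|+k(J)-|J|(s-\theta)\le\tau-h(s-\theta).
$$
The last expression is $h(\theta-1)+2$. Thus
$$\alpha(X_\theta)>h\quad\Longrightarrow\quad d_\theta\le2. \tag{12}$$

Call $\theta$ *extremal* if $\alpha(X_\theta)>h$ and $d_\theta=2$. At an extremal level all the inequalities above are equalities, so:

> **(E)** The sets $N[v]$ with $v\in J$ are pairwise disjoint, every $v\in J$ is tight, and $|C|+k(J)=\tau$.

At each extremal level, **choose $L_\theta$ to contain $J$**. At other levels choose any layer.

### 5.2 Reduction to one level

Let $q\in\{0,\dots,s\}$ be the largest index with $\alpha(X_q)\le h$.

If $q=0$, then (12) finishes the proof. If $q=s$, apply Lemma 6 with $\gamma=0$. The resulting packing has $\alpha(Z)\le h$ and $\omega(Z)\le s$, so (B) gives
$$f(H)\le w(Z)+h\binom a2\le ha+2s+h\binom a2=h\binom s2+2s .$$

So assume $1\le q<s$. Apply Lemma 7(ii) with $Y=X_{q+1}$, $X=X_q$ and $p=h$. We obtain a packing $Z\subseteq X_{q+1}$ with $\alpha(Z)=h$, whose vertices in $L_{q+1}$ are isolated. In particular, $\omega(Z)\le q$. By (11),
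$$\sum_{\theta=1}^q d_\theta\le w(Z)-ha. \tag{13}$$

By (B), the right side is at most $s+q$. If no level is extremal, each of the remaining $s-q$ levels has $d_\theta\le1$, and we are done.

Otherwise, let $\theta>q$ be the least extremal level. We will prove
$$w(Z)-ha\le\theta+q-1. \tag{14}$$
This suffices, because (12), (13) and (14) give
$$\sum_{i=1}^s d_i\le(\theta+q-1)+(\theta-q-1)+2(s-\theta+1)=2s .$$

### 5.3 Proof of (14)

Work in $X_\theta$, which contains $Z$, and use the $J$, $u$ and $C$ of this level.

Say that $v\in J$ *blocks* a vertex or clique piece of $Z$ if $N[v]$ contains the whole piece. Say that $v$ blocks a cycle piece if $N[v]$ contains at least three of its vertices.

**Case 1: some $v\in J$ blocks no piece.**

Then $v\notin Z$. Delete the neighbours of $v$ from $Z$. A clique loses one unit of weight for each deleted vertex. A cycle of length $2\ell+1$ is treated as follows.

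- If it loses one vertex, use (P) to replace it by a packing of weight $\ell s+1$.
- If it loses two vertices, replace it by $\ell$ independent surviving vertices, of total weight $\ell s$.

The total loss is at most $\deg v=k(v)-s+\theta-1$. Adding $v$ as a new piece gives a packing $Z'$ with $\omega(Z')\le q$ and
$$w(Z')\ge w(Z)+s-\theta+1.$$
By (B), $w(Z')\le ha+s+q$. This proves (14).

**Case 2: every $v\in J$ blocks a piece.**

By the disjointness in (E), a vertex or clique piece has at most one blocker. A cycle of length $2\ell+1\ge5$ has at most $(2\ell+1)/3<\ell$ blockers.

Since $|J|\ge h=\alpha(Z)$, there are no cycle pieces, and blocking is a bijection between $J$ and the pieces. Write $P_v\subseteq N[v]$ for the piece blocked by $v$.

Let $\beta_v$ be the number of full vertices in $P_v$, and put $\beta=\sum_v\beta_v$. Then
$$w(Z)-ha\le\beta. \tag{15}$$
Put $z_v=|N[v]\cap N[u]|$. By (E) and $C\subseteq N[u]$,
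$$\sum_{v\in J}z_v=|N[u]|-|C|\le k(u)-s+\theta-|C|. \tag{16}$$

For each $v\in J$ we construct a piece $P'_v\subseteq N[v]\setminus N[u]$, with at most $q+1$ vertices, such that
$$w(P'_v)\ge k(v)+\beta_v-z_v. \tag{17}$$
Let $A_v$ be the set of full vertices in $P_v\setminus N[u]$. Then $|A_v|\ge\beta_v-z_v$.

1. *$v$ is not full.* Take $P'_v=A_v$ if this set is nonempty, and $P'_v=\{v\}$ otherwise. Since $k(v)\le a$, (17) holds.

2. *$v$ is full and $v\notin P_v$.* Take $P'_v=A_v\cup\{v\}$. This is a full clique of weight $s+|A_v|$.

3. *$v$ is full and $v\in P_v$.* We have $v\in L_\theta$ and $Z\subseteq X_{q+1}$, which forces $\theta=q+1$. So $v$ is isolated in $Z$, and $\beta_v=1$. If $z_v\ge1$, take $P'_v=\{v\}$.

   If $z_v=0$, no neighbour of $v$ has another neighbour in $J\cup\{u\}$. This independent set is maximum, so $N[v]$ is a clique. Since $v$ is tight, this clique is a $K_\theta$, and hence a component of full vertices. Take $P'_v=N[v]$, which has weight $a+\theta\ge s+1$.

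Each $P'_v$ either lies in $P_v\cup\{v\}$ or is a whole component of $X_\theta$. The pieces $P_v$ are mutually non-adjacent, and the sets $N[v]$ are disjoint. So the pieces $P'_v$, together with the single vertex $u$, form a packing $Z'$ with $\omega(Z')\le q+1$.

By (16), (17) and (E),
$$
w(Z')\ge k(u)+k(J)+\beta-\sum_{v\in J}z_v\ge\tau+s+\beta-\theta .
$$
By (B), $w(Z')\le\tau+s+q-1$. Hence $\beta\le\theta+q-1$, and (15) gives (14).

This completes the proof of Theorem 3, and with it the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

Kronenberg, Martins and Morrison [7], extending Moshkovitz and Shapira [9], proved that for $2\le s\le t\le\ell,m$,
$$\operatorname{wsat}(K_{\ell,m},K_{s,t})=(s-1)(\ell+m-s+1)+(t-s)^2 .$$
Subtracting this from (3) gives
$$
\operatorname{wsat}(n,K_{s,t})-\operatorname{wsat}(K_{\ell,m},K_{s,t})=a\left(\frac s2-\sum_{i=1}^{h-2}(t-s-1-ia)\right).
$$
All terms of the sum are nonnegative.

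- If $h=2$, the difference is positive, and $t<2s$.
- If $h=3$, the sum is $t-2s$, so the difference is positive exactly when $2t<5s$.
- If $h\ge4$, the first term is $t-2s\ge a\ge s/2$. So the difference is not positive, and $2t\ge5s$. ∎
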